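\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\thispagestyle{empty}

\centerline{\Large\bf The spanning tree spectrum of regular graphs}

\bigskip\bigskip\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.}
Let $\mc T_k(n)$ be the set of numbers of spanning trees of connected simple $k$-regular graphs on $n$ vertices. In 1969 Sedl\'a\v{c}ek asked how fast this set grows. Alon, Buci\'c and Gishboliner recently showed that the growth is exponential. We determine the exact exponential rate for every $k\ge3$: the numbers $|\mc T_k(n)|^{1/n}$ converge to $(k-1)^{k-1}/(k^2-2k)^{k/2-1}$, which is also the growth rate of the largest element of $\mc T_k(n)$. For cubic graphs this replaces the previous lower bound $1.039\ldots$ by the true value $2.309\ldots$\,. The proof uses \emph{snakes}, both as lattice path diagrams and as fans, to build a small subgraph that controls the number of spanning trees of a much larger graph.

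\section{Introduction}

Write $\tau(G)$ for the number of spanning trees of a graph $G$. The \emph{spanning tree spectrum} of a family of graphs is the set of values that $\tau$ takes on it. For $k\ge 3$ and $kn$ even, let $\mc T_k(n)$ be the spectrum of the connected simple $k$-regular graphs on $n$ vertices. The following problem goes back to Sedl\'a\v{c}ek~\cite{Sed69,Sed70}.

\begin{prob}[Sedl\'a\v{c}ek's problem for regular graphs]\label{prob:sed}
For fixed $k\ge3$, how fast does $|\mc T_k(n)|$ grow with $n$?
\end{prob}

Sedl\'a\v{c}ek asked the same question for planar graphs and for all simple graphs. After work of Azarija~\cite{Aza} and Stong~\cite{Sto}, Chan, Kontorovich and Pak~\cite{CKP} proved that the planar spectrum grows exponentially. Jain~\cite{Jain} obtained $\exp(cn\log n)$ values among all simple graphs, for every $c<1/4$, using graphs of unbounded degree.

For Problem~\ref{prob:sed}, Sedl\'a\v{c}ek gave a linear lower bound. The first exponential one is due to Alon, Buci\'c and Gishboliner~\cite{ABG}. Their proof yields $2^{(1/18-o(1))n}$ values for $k=3$, and $2^{\Omega(n/k)}$ values in general. In the other direction, McKay~\cite{McK} showed that every $k$-regular graph $G$ on $n$ vertices satisfies
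\begin{equation}\label{eq:mckay}
\tau(G)=O\Big(\frac{\log n}{n}\,\sigma_k^{\,n}\Big),\qquad\text{where}\qquad
\sigma_k=\frac{(k-1)^{k-1}}{(k^2-2k)^{k/2-1}},
\end{equation}
and this also bounds $|\mc T_k(n)|$. The two estimates are far apart. For cubic graphs their bases are $2^{1/18}\approx1.039$ and $\sigma_3=4/\sqrt3\approx2.309$. As $k$ grows, the first base tends to $1$, while $\sigma_k\sim k$.
\smallskip

Our main result closes this gap for every degree.

\begin{thm}\label{thm:main}
Let $k\ge3$. Then, as $n\to\infty$ with $kn$ even,
\[
|\mc T_k(n)|^{1/n}\longrightarrow \frac{(k-1)^{k-1}}{(k^2-2k)^{k/2-1}}.
\]
\end{thm}

It follows that $x^{1-o(1)}$ of the integers up to $x$ count the spanning trees of some $k$-regular graph (Corollary~\ref{cor:density}).

Our construction uses objects studied by Knauer, Mart\'inez-Sandoval and Ram\'irez Alfons\'in~\cite{KMR}. They proved the Merino--Welsh conjecture for lattice path matroids by reducing it to thin pieces, called snakes, on which the relevant counts can be computed exactly. A snake can be viewed both as a diagram of lattice paths and as a fan. We go in the opposite direction and assemble graphs from these pieces. Almost all of our graph is a fixed bundle of fan rims of large girth. The rest is a small control part, in which a few snakes produce numbers and trees distribute them. The information lies in the wiring of this part, so each of its edges can carry arbitrarily many bits.

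Several other ideas are borrowed. Jain~\cite{Jain} split a factor off $\tau$ by doubling a subgraph, and recovered the factor with the divisor bound. We do this with many copies in place of two. Reaching regularity by attaching pendant subgraphs comes from~\cite{ABG}. Encoding path counts in determinants goes back to Valiant~\cite{Val}, and a passage from large matrix entries to small ones also underlies Shitov's work on $0$--$1$ determinants, as described in~\cite{Jain}.

Section~\ref{sec:basic} collects the facts on networks and pairings that we need. In Section~\ref{sec:snakes} we recall snakes and fans and build three devices from them. These are combined in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}.

\section{Basic definitions and tools}
\label{sec:basic}

We write $[r]=\{1,\dots,r\}$, and $|G|$ for the number of vertices of $G$. Unless stated otherwise, asymptotic notation from now on refers to a parameter $N\to\infty$, with all other parameters fixed.

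To \emph{eliminate} an invertible principal block $C$ from a symmetric matrix $\left(\begin{smallmatrix}A&B\\B^T&C\end{smallmatrix}\right)$ is to pass to $A-BC^{-1}B^T$. This divides the determinant by $\det C$ and preserves positive semidefiniteness. If the original matrix is invertible, the inverse of the result is the upper left block of its inverse.

A \emph{network} $\Gamma$ is a connected loopless multigraph with positive rational \emph{conductances} on its edges. The \emph{resistance} of an edge is the inverse of its conductance. A graph is regarded as a network with unit conductances. Let $L_\Gamma$ be the weighted Laplacian, and let $\tau(\Gamma)$ be the sum, over all spanning trees, of the product of their conductances. By the matrix-tree theorem, every principal cofactor of $L_\Gamma$ equals $\tau(\Gamma)$, and the nonzero eigenvalues of $L_\Gamma$ have product $|\Gamma|\,\tau(\Gamma)$.

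Suppose that some vertices are declared \emph{terminals} and the others \emph{inner}. The \emph{response} of the network is obtained from its Laplacian by eliminating the inner vertices; see~\cite{CIM}. Networks with the same response are \emph{equivalent}. The series, parallel and star-triangle rules are examples of equivalences. Taking the cofactor at a terminal and eliminating the inner vertices gives the following.

\begin{obs}\label{obs:replace}
Suppose that a subnetwork of $\Gamma$ meets the rest of $\Gamma$ only in its terminals. Replacing it by an equivalent network multiplies $\tau(\Gamma)$ by a positive constant that depends only on the two subnetworks.
\end{obs}

Lyons~\cite{Lyo} proved that if finite connected graphs $W_i$ of bounded degree converge locally to an infinite graph, then $\log\tau(W_i)/|W_i|$ converges to a number that depends only on the limit. For the $k$-regular tree this number is $\log\sigma_k$~\cite{Lyo,McK}. We use the result in the following form, which holds because counterexamples with $g\to\infty$ would converge locally to that tree.

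\begin{thm}[McKay, Lyons]\label{thm:lyons}
For $k\ge3$ and $\varepsilon>0$ there is $g\ge3$ with the following property. If $W$ is a connected graph of maximum degree at most $k$ and girth at least $g$, and at most $|W|/g$ of its vertices have degree less than $k$, then $\log\tau(W)\ge(\log\sigma_k-\varepsilon)|W|$.
\end{thm}

By the \emph{divisor bound}~\cite[Theorem 315]{HW}, a positive integer $m\le e^{O(N)}$ has at most $e^{o(N)}$ divisors. If $m$ has $\omega$ distinct prime factors, then there are at least $m2^{-\omega}$ units modulo $m$, and each has at most $2^{\omega+1}$ square roots. Since $2^\omega$ is at most the number of divisors, we get:

\begin{obs}\label{obs:squares}
If $m\le e^{O(N)}$, then there are at least $m\,e^{-o(N)}$ squares modulo $m$.
\end{obs}

A \emph{pairing} on a finite abelian group $A$ is a nondegenerate symmetric bilinear map $\langle\cdot,\cdot\rangle\colon A\times A\to\Q/\Z$. Wall~\cite{Wall} showed that every pairing is an orthogonal sum of pairings on cyclic groups of prime power order, and of pairings on groups $(\Z/2^e)^2$ with Gram matrix $2^{-e}\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or $2^{-e}\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$.

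\begin{lem}\label{lem:wall}
Let $A$ be a finite abelian group with a pairing, generated by $r$ elements. There are pairwise orthogonal $\alpha_1,\dots,\alpha_r\in A$ such that the orders of the elements $\langle\alpha_j,\alpha_j\rangle\in\Q/\Z$ have product at least $|A|/2^r$.
\end{lem}

\begin{proof}
From each cyclic summand in Wall's decomposition take a generator. The order of its self-pairing is the order of the summand. From each summand $(\Z/2^e)^2$ take the sum and the difference of the two basis elements. These are orthogonal, and their self-pairings have order $2^{e-1}$. For each prime we obtain at most $r$ elements, which we pad with zeros to a list of length $r$. Let $\alpha_j$ be the sum of the $j$-th elements of these lists.
\end{proof}

\section{Snakes and fans}
\label{sec:snakes}

A \emph{snake} is a sequence of unit squares, each directly to the right of or directly above the previous one. Its \emph{diagram} is the digraph formed by the sides of the squares, directed north and east. Let $p(S)$ be the number of directed paths from the first corner of a snake $S$ to its last corner. These paths are the bases of a lattice path matroid. By~\cite[Section 3]{KMR}, this is the graphic matroid of a \emph{multi-fan}: a path, called the \emph{rim}, together with an apex joined to some of its vertices by bundles of parallel edges.

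For $a\ge1$ and $b\ge2$, the snake $S(a,b)$ consists of a row of $a$ squares and a column of $b$ squares, which share the last square of the row. Its diagram has $2(a+b)$ vertices, and its paths have $a+b$ steps. One path passes through $(a,0)$, and all the others pass through $(a-1,1)$. Hence
\begin{equation}\label{eq:hook}
p(S(a,b))=ab+1.
\end{equation}

Our first device uses these snakes to write down $r$ prescribed rows and columns of a matrix. Neither its size nor its entries depend on the parameter $t$ below.

\begin{prop}\label{prop:write}
Fix positive integers $r,\lambda,t$. Let $N$ be sufficiently large, let $d=\lceil N^{2/3}\rceil$, and let $O=B\sqcup[r]$ with $|B|=rN$. Let $Z$ be a symmetric $O\times O$ matrix whose diagonal and $B\times B$ block vanish. Suppose that its entries take at most $t$ values, each of the form $z\lambda^{-e}$ with $e\in\{d,2d\}$, $z\in\Z$ and $|z|\le tN$.

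Then there is a symmetric integer matrix $E$, indexed by $O\sqcup J$ with $|J|=5r^2N$, such that:
\begin{enumerate}
\item in each row of $E$, the absolute values sum to at most $10r\lambda$;
\item the $J\times J$ block of $\lambda^2I+E$ has determinant $\lambda^{2|J|}$;
\item eliminating this block gives $\lambda^2I+Z+\Delta$, where $\Delta$ is diagonal, vanishes on $B$, and has entries in $\lambda^{-4d}\Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Order $O$ with $[r]$ last, and let $Z_0$ be the strictly upper triangular part of $-Z$. Only the columns of $Z_0$ indexed by $[r]$ can be nonzero.

Put $K=\lceil\sqrt{tN}\,\rceil$. Every integer $0\le z\le K^2$ equals $aK-b$ for some $1\le a\le K+1$ and $2\le b\le K+1$. By~\eqref{eq:hook}, this says that $z=p(S(a,K))-p(S(1,b))$. So each nonzero entry of $Z_0$ is a sum of two \emph{terms} of the form $\pm p(S)\lambda^{-e}$. Call $(S,e)$ the \emph{type} of the term. We decompose equal entries in the same way, so that at most $2t$ types occur.

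For each $j\in[r]$ we build an acyclic digraph. Start with a directed path on $2t$ vertices, and call its first vertex the $j$-th \emph{source}. Suppose that the type $(S,e)$ occurs $m\ge1$ times in column $j$. Reserve a vertex of the starting path for this type, and attach to it the following three pieces, one after another, joined by single arcs:
\begin{itemize}
\item the diagram of $S$;
\item a directed path;
\item a binary tree directed away from its root, with $m$ leaves, all at depth $\lceil\log_2m\rceil$, and with at most $2m+\lceil\log_2m\rceil$ vertices.
\end{itemize}
Since $K+\log N=o(d)$, we can choose the length of the middle piece so that every directed path from the source to one of these leaves has exactly $e$ vertices. Each leaf is reached by $p(S)$ such paths. Assign the $m$ leaves bijectively to the $m$ terms.

Column $j$ has at most $2|O|$ terms, so its digraph has at most $4|O|+O(d)$ vertices. Take the disjoint union of the $r$ digraphs, and add isolated vertices to obtain a vertex set $J$ of size $5r^2N$. All indegrees and outdegrees are at most $2$, and every directed path has at most $2d$ vertices.

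Define three matrices, whose unspecified entries are zero. In the $J\times J$ matrix $T$, put $T(u,u')=1$ if there is an arc from $u'$ to $u$. In the $J\times O$ matrix $Q$, put $Q(u,j)=1$ if $u$ is the $j$-th source. In the $O\times J$ matrix $P$, if $u$ is the leaf assigned to a term in row $o$, let $P(o,u)$ be the sign of that term.

Let $H=\lambda I-T$ and $Y=H^{-1}Q$. As $T$ is nilpotent, $\det H=\lambda^{|J|}$ and $H^{-1}=\sum_{i\ge0}\lambda^{-i-1}T^i$. Thus $Y(u,j)$ counts the directed paths from the $j$-th source to $u$, where a path with $i$ vertices has weight $\lambda^{-i}$. By construction $PY=Z_0$. The columns of $Y$ have disjoint supports and entries in $\lambda^{-2d}\Z$, and those indexed by $B$ vanish. So $\Delta=-Y^TY$ has the form required in (3). Define $E$ by
\[
\lambda^2I+E=\begin{pmatrix}\lambda^2I+PP^T&(HP^T+Q)^T\\ HP^T+Q&HH^T\end{pmatrix}.
\]
Then (2) holds. Eliminating $J$ gives
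\[
\lambda^2I+PP^T-(P^T+Y)^T(P^T+Y)=\lambda^2I-Z_0-Z_0^T-Y^TY,
\]
which is (3).

Finally, $PP^T$ is diagonal with entries at most $2r$, and $HP^T=\lambda P^T$ because leaves have no outgoing arcs. The absolute row sums of $E$ are therefore at most $2r+2r\lambda+1$ on $O$ and at most $5\lambda+5$ on $J$. This proves (1).
\end{proof}

The second device lowers degrees. It is made of fans in which the apex has been split into separate terminals.

\begin{lem}\label{lem:star}
Let $m\ge2$, and take the leaves of the star $K_{1,m}$ as its terminals. The star is equivalent to a network of each of the following kinds:
\begin{enumerate}
\item the terminals have degree $1$ and the inner vertices have degree $2$ or $3$;
\item the terminals have degree $2$ and the inner vertices have degree $4$.
\end{enumerate}
\end{lem}

\begin{proof}
Call a symmetric rational matrix \emph{complete} if its row sums vanish and its off-diagonal entries are negative. The response of the star is complete. We show by induction on $m$ that every complete $m\times m$ matrix $\Lambda$ is the response of a network as in (1) in which no two terminals are adjacent. For $m=2$, use a path with two edges.

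Let $m\ge3$. For a small rational $\delta>0$, the matrix $\Lambda'=\Lambda(I-\delta\Lambda)^{-1}$ is complete. Given a network with response $\Lambda'$, attach a pendant edge of resistance $\delta$ at every terminal, and take the new ends as terminals. The response becomes $\Lambda'(I+\delta\Lambda')^{-1}=\Lambda$. So it suffices to realize $\Lambda'$ with terminals of degree $1$ or $2$ and inner vertices of degree $2$ or $3$.

For $2\le j\le m$ put $c_j=-\Lambda'_{1j}$. For a small rational $\delta'>0$, define positive numbers $\phi_j$ by
\[
\phi_1=1,\qquad \phi_j=\phi_{j-1}-\delta'(c_j+\dots+c_m).
\]
Take a rim $u_1,\dots,u_m$ with edges of resistance $\delta'$, where $u_1$ is terminal $1$. For $j\ge2$, join $u_j$ to terminal $j$ by an edge of conductance $c_j/\phi_j$. Let $\Lambda''$ be the response of this split fan.

The potential equal to $\phi_j$ at $u_j$, and to $0$ at the terminals $2,\dots,m$, is harmonic at $u_2,\dots,u_m$. It sends current $c_j$ into terminal $j$. Hence $\Lambda''$ and $\Lambda'$ have the same first column. If instead a terminal $i\ge2$ has potential $1$ and all the others have potential $0$, then the potentials on the rim tend to $0$ with $\delta'$. So $\Lambda''_{ij}\to0$ for distinct $i,j\ge2$.

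For small $\delta'$, the matrix $\Lambda'-\Lambda''$ is therefore a complete matrix on the terminals $2,\dots,m$, bordered by zeros. Realize it by induction and take the union with the split fan. This proves (1).

For (2), start from the network just constructed, and subdivide every edge that joins two inner vertices. Replace each original inner vertex, together with its edges, by an equivalent triangle or pair of parallel edges on its neighbours. The subdividing vertices now have degree $4$, and the terminals have degree $2$.
\end{proof}

Along the rim of a fan, the Laplace equation at each vertex determines the value at the next one. Our third device keeps this recursion and has large girth. It is obtained by tying many rims together.

Fix $k\ge3$ and $g\ge3$. Let $F$ be a connected bipartite $g(k-2)$-regular graph of girth at least $g$. Such a graph is obtained from the regular graphs of large girth of~\cite{ES} by taking a component of the bipartite double cover. By K\H{o}nig's theorem, $F$ is an edge-disjoint union of spanning $(k-2)$-regular subgraphs $F_i$, $i\in\Z/g$. Put $r=2|F|$, and let $D\ge2g$ be a multiple of $g$.

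The \emph{braid} $W$ has vertex set $V(F)\times\Z/DN$. We call $V(F)\times\{i\}$ its $i$-th \emph{layer}. Each vertex $(v,i)$ is joined to $(v,i+1)$ by a \emph{rim edge}. In addition, for $i\not\equiv0,1\pmod D$, the $i$-th layer carries a copy of $F_{i\bmod g}$, whose edges we call \emph{rungs}. Let $B$ be the union of the layers without rungs. Then
\[
|W|=rDN/2,\qquad |B|=rN.
\]
The vertices in $B$ have degree $2$, and all others have degree $k$.

\begin{lem}\label{lem:girth}
The braid $W$ is connected and has girth at least $g$.
\end{lem}

\begin{proof}
Every $F_i$ appears in some layer and $F$ is connected, so $W$ is connected. A cycle of length less than $g$ would lie in fewer than $g$ consecutive layers, and it would contain a rung. These layers are distinct modulo $g$, so the rungs of the cycle project to distinct edges of $F$. They would form a nonempty closed trail of length less than $g$ in $F$, which is impossible.
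\end{proof}

Fix a positive integer $q$ and a positive $\eta\in\frac1q\Z$. Let $I_B$ be the diagonal matrix with ones on $B$ and zeros elsewhere, and put
\[
M=L_W+\eta I_B,\qquad \Phi=(M^{-1})_{B\times B}.
\]
Thus $M$ is the reduced Laplacian obtained by joining an apex to $B$ with conductances $\eta$. Eliminating $V(W)\setminus B$ from $M$ gives $\eta I$ plus a positive semidefinite matrix. Hence the operator norm of $\Phi$ is at most $1/\eta$.

\begin{prop}\label{prop:braid}
There is a positive integer $\nu\le e^{O(N)}$ such that $\nu\Phi$ is integral. Moreover, for any positive integer $\rho=e^{o(N)}$, there is a set $\mc X$ of integer $B\times[r]$ matrices such that:
\begin{enumerate}
\item their entries are bounded by a constant independent of $N$;
\item for $X\in\mc X$, the off-diagonal entries of $X^T\Phi X$ are integers;
\item the diagonals of the matrices $\rho X^T\Phi X$, $X\in\mc X$, are distinct modulo $\Z^r$;
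\item $|\mc X|\ge\tau(W)\,q^{-2rN}e^{-o(N)}$.
\end{enumerate}
\end{prop}

\begin{proof}
Multiply the rows and the columns of $M$ indexed by $B$ by $q$. The result $\widetilde M$ is a positive definite integer matrix, and $\Phi=q^2(\widetilde M^{-1})_{B\times B}$. Let $\nu=\det\widetilde M$. Then $\nu\Phi$ is integral, and $\nu\le e^{O(N)}$ by Hadamard's inequality. For any $w\in B$, with unit vector $e_w$, we have
\[
\nu=q^{2rN}\det M\ge q^{2rN}\det(L_W+\eta\,e_we_w^T)=q^{2rN}\eta\,\tau(W).
\]
The group $A_0=\Z^{V(W)}/\widetilde M\Z^{V(W)}$ has order $\nu$. It carries the usual pairing $\langle x,y\rangle=x^T\widetilde M^{-1}y\bmod 1$; compare~\cite{BL}.

Let $A_1\le A_0$ be generated by the $r$ unit vectors of layers $0$ and $1$. Consider the square submatrix of $\widetilde M$ with rows in layers $2,\dots,DN-1$ and columns in layers $1,\dots,DN-2$. The group $A_0/A_1$ is a quotient of its cokernel. Column $(v,i)$ vanishes beyond layer $i+1$, and in that layer it is nonzero exactly at $(v,i+1)$. So the submatrix is triangular, with a nonzero determinant of absolute value at most $q^{2rN}$. Hence
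\[
|A_1^\perp|=[A_0:A_1]\le q^{2rN}.
\]
The group $A=A_1/(A_1\cap A_1^\perp)$ inherits a pairing, is generated by $r$ elements, and has order at least $\nu q^{-4rN}\ge\eta\,\tau(W)q^{-2rN}$. Apply Lemma~\ref{lem:wall} to $A$, and lift the resulting elements to $\alpha_1,\dots,\alpha_r\in A_1$.

Next we show that each element of $A_1$ has a representative that is supported on $B$ and has bounded entries. The graph $W-B$ consists of $N$ identical segments with no edges between them. Let $\beta$ be the determinant of the block of $\widetilde M$ on one segment, and let $M'$ be obtained from $\widetilde M$ by eliminating all the segments.

For $w\in B$, there is a unique vector $x$ that agrees with $\beta e_w$ on $B$ and for which $\widetilde Mx$ vanishes outside $B$. It is integral by Cramer's rule, and $\widetilde Mx=\beta M'e_w$ on $B$. Thus the columns of $\beta M'$ are integer vectors that represent $0$ in $A_0$. Subtracting integer combinations of them, we can move any vector of $\Z^B$ into $\beta M'[0,1)^B$. Each row of $M'$ is supported on at most three layers. Its entries are bounded in absolute value by the largest diagonal entry of $\widetilde M$, by positive definiteness. Since $\beta$ does not depend on $N$, the claim follows.

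Let $m_j$ be the order of $\rho q^2\langle\alpha_j,\alpha_j\rangle$ in $\Q/\Z$. Then $m_j\le\nu$ and
\[
m_1\cdots m_r\ge |A|/(2\rho q^2)^r\ge\tau(W)\,q^{-2rN}e^{-o(N)}.
\]
By Observation~\ref{obs:squares}, there is a set $\mc Y_j$ of at least $m_je^{-o(N)}$ integers whose squares are distinct modulo $m_j$. For each $(y_1,\dots,y_r)\in\mc Y_1\times\dots\times\mc Y_r$, put into $\mc X$ one matrix $X$ whose $j$-th column is a bounded representative of $y_j\alpha_j$. Then
\[
(X^T\Phi X)_{ij}\equiv q^2y_iy_j\langle\alpha_i,\alpha_j\rangle\pmod1,
\]
and (1)--(4) follow.
\end{proof}

\section{Sedl\'a\v{c}ek's problem for regular graphs}
\label{sec:main}

The upper bound in Theorem~\ref{thm:main} follows from~\eqref{eq:mckay}. The lower bound is obtained in four steps.

\begin{itemize}
\item We join $\ell$ copies of the braid by a control part with $O(N)$ vertices, whose size does not depend on $D$.
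\item We split the Laplacian into $\ell$ blocks, and arrange that $\ell-1$ of them each encode a matrix of $\mc X$.
\item We show that the number of spanning trees nearly determines these matrices.
\item We turn the network into a simple $k$-regular graph on exactly $n$ vertices.
\end{itemize}

The order in which the constants are chosen matters. Fix $k\ge3$, a real $\varepsilon>0$, and a power of two $\ell\ge2$. Take $g$ from Theorem~\ref{thm:lyons}, choose $F$ and $r=2|F|$ as in Section~\ref{sec:snakes}, and put $\lambda=10r\ell$.

For each $2\le m\le\ell\lambda^2+1$, fix a network $\mc N_m$ from Lemma~\ref{lem:star}, of the first kind if $k$ is odd and of the second kind if $k$ is even. Choose a positive integer $R$ such that every resistance in these networks, multiplied by $R$, is an integer at least $2$. Put
\[
c=\ell/2,\qquad \mu=c\lambda^2+1,\qquad q=R\mu,\qquad \eta=(\mu-1)/q.
\]
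Only now do we fix $D$, so none of the constants above depends on it. For large $N$, let $W$ be the braid, let $d=\lceil N^{2/3}\rceil$, and let $\mc X$ be given by Proposition~\ref{prop:braid} with $\rho=c^2R\lambda^{2d}$.
\smallskip

For $X\in\mc X$, let $Z(X)$ be the symmetric matrix on $O=B\sqcup[r]$ with zero diagonal, zero $B\times B$ block, and
\begin{equation}\label{eq:Z}
\begin{split}
Z(X)_{B\times[r]}&=q\lambda^{-d}X,\\
Z(X)_{ij}&=cR\lambda^{-2d}\,(qX^TX+X^T\Phi X)_{ij}\qquad(i\ne j\text{ in }[r]).
\end{split}
\end{equation}
The entries of $X$ are bounded, and so is the norm of $\Phi$. By Proposition~\ref{prop:braid}(2), the numbers $(qX^TX+X^T\Phi X)_{ij}$ with $i\ne j$ are thus integers of size $O(N)$. So Proposition~\ref{prop:write} applies to $Z(X)$, with a value of $t$ that is independent of $X$ and $N$. It gives a matrix $E(X)$ indexed by $U=O\sqcup J$, and we may use the same set $J$ for all $X$.

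We now associate a network $\Gamma$ to each tuple $(X_1,\dots,X_{\ell-1})\in\mc X^{\ell-1}$. Write $E_s=E(X_s)$. Let $\chi_0,\dots,\chi_{\ell-1}\in\{\pm1\}^\ell$ be pairwise orthogonal, with $\chi_0$ the all-ones vector; the columns of Sylvester's Hadamard matrix will do.

Add up the entrywise absolute values of $E_1,\dots,E_{\ell-1}$ and the adjacency matrix of a path through all of $U$. The row sums are at most $10r\lambda(\ell-1)+2\le\lambda^2$. Increase the diagonal to get a matrix $C$ whose row sums all equal $\lambda^2$. Then
\[
\mc A=\chi_0\chi_0^T\otimes C-\sum_{s=1}^{\ell-1}\chi_s\chi_s^T\otimes E_s
\]
is a symmetric nonnegative integer matrix whose row sums all equal $\ell\lambda^2$. The \emph{control part} is the multigraph on $[\ell]\times U$ with adjacency matrix $\mc A$, with its loops discarded. Its Laplacian is $\ell\lambda^2I-\mc A$. Because of the path through $U$, it is connected and has minimum degree at least $2$.

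Give each edge of the control part resistance $2R$. Add $\ell$ disjoint copies of $W$, with unit resistances. For $i\in[\ell]$ and $w\in B$, join the control vertex $(i,w)$ to the vertex $w$ of the $i$-th copy by an edge of resistance $R$. This is the network $\Gamma$. Its number of vertices does not depend on the tuple.

\begin{prop}\label{prop:many}
As the tuple ranges over $\mc X^{\ell-1}$, the number $\tau(\Gamma)$ takes at least $|\mc X|^{\ell-1}e^{-o(N)}$ values.
\end{prop}

\begin{proof}
The Laplacian $L_\Gamma$ preserves each subspace $\chi_s\otimes\Q^{V(W)\sqcup U}$. Let $L_s$ be the matrix by which it acts there. The control part contributes $\frac cR(\lambda^2I-C)$ to $L_0$, and $\frac cR(\lambda^2I+E_s)$ to $L_s$ for $s\ge1$. All the matrices $2RL_s$ are integral and positive semidefinite, and the kernel of $L_\Gamma$ lies in the block $s=0$.

The characteristic polynomial of $2RL_\Gamma$ is the product of those of the matrices $2RL_s$. Comparing linear coefficients, we see that for $s\ge1$
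\begin{equation}\label{eq:divides}
\det(2RL_s)\quad\text{is a positive divisor of}\quad |\Gamma|\,(2R)^{|\Gamma|-1}\tau(\Gamma).
\end{equation}
The number on the right is a positive integer of size at most $e^{O(N)}$.

Fix $s\ge1$ and write $X=X_s$. We compute $\det L_s$. Let $\iota$ be the inclusion matrix of $B$ in $V(W)$. By Proposition~\ref{prop:write}, eliminating $J$ from $L_s$ leaves the following matrix on $V(W)\sqcup B\sqcup[r]$:
\[
\frac1R\begin{pmatrix}
RL_W+I_B&-\iota&0\\
-\iota^T&\mu I&cq\lambda^{-d}X\\
0&cq\lambda^{-d}X^T&cZ'
\end{pmatrix}.
\]
Here $Z'$ agrees with $Z(X)$ off the diagonal, and its diagonal entries lie in $\lambda^{-4d}\Z$. Eliminating the middle block gives
\[
\begin{pmatrix}
M&c\lambda^{-d}\iota X\\
c\lambda^{-d}X^T\iota^T&\frac cRZ'-c^2q\lambda^{-2d}X^TX
\end{pmatrix},
\]
and eliminating $M$ then gives
\[
\tfrac cRZ'-c^2\lambda^{-2d}\,(qX^TX+X^T\Phi X).
\]
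By~\eqref{eq:Z}, this last matrix is diagonal. Let $\xi_1,\dots,\xi_r$ be its diagonal entries. Then
\begin{equation}\label{eq:product}
\det L_s=(c\lambda^2/R)^{|J|}\,(\mu/R)^{|B|}\,\det M\cdot\xi_1\cdots\xi_r,
\end{equation}
where only the $\xi_j$ depend on the tuple. Moreover,
\begin{equation}\label{eq:residue}
R\lambda^{4d}\xi_j\equiv-\rho\,(X^T\Phi X)_{jj}\pmod 1.
\end{equation}
Since $L_s$ is positive definite, each $\xi_j$ is positive and at most the corresponding diagonal entry of $L_s$. So the numbers $n_j=\nu R\lambda^{4d}\xi_j$ are positive integers of size at most $e^{O(N)}$.

Suppose now that $\tau(\Gamma)$ is given. By~\eqref{eq:divides} and the divisor bound, there are at most $e^{o(N)}$ possibilities for $\det L_s$. By~\eqref{eq:product}, each of them determines the product $n_1\cdots n_r$. A second use of the divisor bound leaves at most $e^{o(N)}$ possibilities for $(\xi_1,\dots,\xi_r)$. Each of these determines $X_s$, by~\eqref{eq:residue} and Proposition~\ref{prop:braid}(3). This holds for every $s\ge1$, so at most $e^{o(N)}$ tuples share a value of $\tau(\Gamma)$.
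\end{proof}

\begin{prop}\label{prop:regular}
There is a constant $C_0$, independent of $D$ and $N$, with the following property. Let $n\ge\ell|W|+C_0N$ with $kn$ even. To each of the networks $\Gamma$ one can assign a connected simple $k$-regular graph $G$ on $n$ vertices, in such a way that the ratio $\tau(G)/\tau(\Gamma)$ takes at most $N^{O(1)}$ values.
\end{prop}

\begin{proof}
Subdivide each edge of the control part into two edges of resistance $R$. Every control vertex is now the centre of a star with $m$ edges of resistance $R$, where $2\le m\le\ell\lambda^2+1$. These stars are edge-disjoint. Replace each of them by $\mc N_m$ with all resistances multiplied by $R$. Then replace each new edge, of resistance $j\ge2$, by a path of $j$ unit edges.

The result is a connected simple graph $G_0$. Call a vertex \emph{exceptional} unless it lies in a copy of $W-B$. All other vertices have degree $k$. The exceptional vertices have degree $2$ or $3$ if $k$ is odd, and degree $2$ or $4$ if $k$ is even. Some of them have degree $2$. Since $|U|\le7r^2N$, their number is at most $N$ times a constant independent of $D$.

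A \emph{cap} is a connected simple graph with a root of degree $1$ (for odd $k$) or $2$ (for even $k$), in which all other vertices have degree $k$. For every $j\ge0$ with $kj$ even, we fix a cap with $k+2+j$ non-root vertices. For even $k$, take a Hamiltonian $k$-regular circulant graph on $k+2+j$ vertices, and subdivide one edge by the root. For odd $k$, take such a circulant on $k+1+j$ vertices and subdivide $(k-1)/2$ disjoint edges. Identify the subdividing vertices, and join the resulting vertex to a new root.

Attach caps with $j=0$, by their roots, to the exceptional vertices until every degree is $k$. This is possible for even $k$ as well, since all degrees in $G_0$ are then even. We obtain a $k$-regular graph on $n'\le\ell|W|+C_0N$ vertices, for a constant $C_0$ independent of $D$ and $N$. As $k(n-n')$ is even, we may exchange one cap for the cap with $j=n-n'$. This gives $G$.

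Attaching a cap multiplies $\tau$ by the number of spanning trees of the cap. Together with Observation~\ref{obs:replace}, this shows that $\tau(G)/\tau(\Gamma)$ depends only on how many control vertices of $\Gamma$ have each degree $m$. There are at most $N^{O(1)}$ possibilities for these counts.
\end{proof}

It remains to put the estimates together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a large $n$ with $kn$ even, let
\[
N=\Big\lfloor \frac{n}{\ell rD/2+C_0}\Big\rfloor .
\]
Propositions~\ref{prop:many} and~\ref{prop:regular}, followed by Proposition~\ref{prop:braid}(4), give
\[
|\mc T_k(n)|\ge|\mc X|^{\ell-1}e^{-o(N)}\ge\big(\tau(W)\,q^{-2rN}\big)^{\ell-1}e^{-o(N)}.
\]
The proportion of vertices of $W$ with degree less than $k$ is $2/D\le1/g$. By Lemma~\ref{lem:girth} and Theorem~\ref{thm:lyons}, we have $\log\tau(W)\ge(\log\sigma_k-\varepsilon)\,rDN/2$. Therefore
\[
\liminf_{n\to\infty}\frac{\log|\mc T_k(n)|}{n}\ \ge\ (\ell-1)\cdot\frac{(\log\sigma_k-\varepsilon)\,rD/2-2r\log q}{\ell rD/2+C_0}.
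\]
The constants $r$, $q$ and $C_0$ do not depend on $D$. As $D\to\infty$, the right-hand side thus tends to $(1-1/\ell)(\log\sigma_k-\varepsilon)$. Since $\ell$ is an arbitrary power of two and $\varepsilon>0$ is arbitrary, the lower limit is at least $\log\sigma_k$. By~\eqref{eq:mckay}, the upper limit is at most $\log\sigma_k$.
\end{proof}

For large $x$, let $n$ be the largest even integer with $\sigma_k^{\,n}\le x$. By~\eqref{eq:mckay}, every element of $\mc T_k(n)$ is at most $x$. Theorem~\ref{thm:main} then gives the following.

\begin{cor}\label{cor:density}
Let $k\ge3$. As $x\to\infty$, there are $x^{1-o(1)}$ positive integers up to $x$ that are the number of spanning trees of a connected simple $k$-regular graph.
\end{cor}

\end{document}
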